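\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sy}{\mathcal{S}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recurrent unmixing near vortices]{Recurrent unmixing near vortices: Shnirelman's conjecture under summable forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shnirelman conjectured that every weak limit point, as $t\to\infty$, of a two dimensional ideal flow with bounded vorticity generates an orbit that is precompact in $L^2$. We prove that this fails in the presence of a force whose curl is arbitrarily small in $L^1_tL^\infty_x$. In the channel, on the torus, and in any smooth bounded domain, we construct smooth solutions near a vortex that mix to arbitrarily fine scales and then unmix by a fixed amount, infinitely many times. Their limit sets contain the vortex, and also a solution of the unforced equation that undergoes inviscid damping. The size of the returns does not depend on the size of the force. The conjecture without force remains open.
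\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the two dimensional Euler equation
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=f,\qquad {\rm div}\,u=0,
\end{equation}
on $[0,\infty)\times M$, with $u$ tangent to $\partial M$. Here $M$ is the channel $\T\times[0,1]$, a flat torus, or a smooth bounded planar domain. The vorticity $\omega=\curl u$ satisfies
\[
\partial_t\omega+u\cdot\nabla\omega=\curl f .
\]
For $f=0$ the equation is globally well-posed for bounded vorticity \cite{Yu}. We call a force \emph{summable} if $f$ and $\curl f$ belong to $L^1([0,\infty);L^\infty(M))$.

Under a summable force the energy and the vorticity stay bounded. The \emph{limit set} $\mathcal L(u)$, which consists of all uniform limits of sequences $u(t_n)$ with $t_n\to\infty$, is then nonempty, compact, and invariant under the \emph{unforced} flow. Along such sequences the vorticity converges weakly. It need not converge strongly, because enstrophy can escape to high frequencies.

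Two conjectures describe the expected picture for $f=0$, see \cite{Sv,Sh} and the formulation in \cite{DE}. \v{S}ver\'ak's conjecture is that the vorticity orbit of a generic solution is not precompact in $L^2$. Shnirelman's conjecture is that the mixing is exhausted in the limit:
\begin{equation}\label{conj}
\text{every element of $\mathcal L(u)$ generates a vorticity orbit that is precompact in $L^2$.}
\end{equation}

\subsection{Earlier work}
\v{S}ver\'ak \cite{Sv} proved that \emph{some} element of $\mathcal L(u)$ has a precompact orbit, namely any minimizer of the enstrophy on $\mathcal L(u)$. Restrictions on weak limits that follow from the conservation laws are studied in \cite{DD,EFN}. Generic creation of small scales is proved in \cite{AS}.

The main evidence for \eqref{conj} comes from nonlinear inviscid damping. Bedrossian--Masmoudi \cite{BM} treated small Gevrey perturbations of the Couette flow, and Ionescu--Jia \cite{IJ1} obtained finite energy solutions in the channel. Later results cover monotone shear flows \cite{IJ3,MZ}, point vortices \cite{IJ2}, and perturbations supported up to the walls \cite{HIZ}. In these theorems the limit set is a single steady state. At lower regularity, chains of echoes cause norm growth, as shown by Deng--Masmoudi \cite{DM}.

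The closest result against \eqref{conj} that we know is due to Suleiman \cite{Su}. He constructed dense orbits for scale-invariant unforced flows in the plane, a class in which more regular data relax \cite{EMS}. Those flows have infinite energy and enstrophy, and their angular profiles are not rearrangements of the initial profile. With finite enstrophy the problem is different: a solution can violate \eqref{conj} only by recovering, infinitely often, vorticity that it has already sent to small scales.

\subsection{The main theorem}
We identify $\R^2$ with $\mathbb C$ and write $B_R$ for the disc of radius $R$ centered at $0$. Let $\overline u$ be a smooth steady unforced solution in $M$, with vorticity $\overline\omega$, such that
\begin{equation}\label{vortex}
\overline u(z)=i\Omega(|z|)z\ \text{ in a disc }B_R\subset M,\qquad \Omega'\neq0\ \text{ on }I=[r_1,r_2]\subset(0,R).
\end{equation}
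Compactly supported vortices give examples in every $M$. In a disc, any smooth radial vortex other than a rigid rotation is allowed, including the Lyapunov stable ones.

For a real function $g\in L^\infty(I)$ with $|g|\le1/2$, extended by zero, let
\begin{equation}\label{ug}
c^g(t,r):=-\int_r^{R}g(r')e^{it\Omega(r')}\,dr',\qquad
u^g\big(t,z+c^g(t,|z|)\big):=\partial_tc^g(t,|z|)+i\Omega(|z|)z
\end{equation}
for $z\in B_R$, and let $u^g:=\overline u$ outside $B_R$. In this flow, nested circles rotate rigidly about moving centers. We verify in Lemma \ref{explicit} that $u^g$ solves the unforced equation exactly and tends to $\overline u$ as $t\to\pm\infty$.

\begin{theorem}\label{main}
There is an absolute constant $c_*>0$ with the following property. Assume \eqref{vortex}, and fix $\chi\in C_0^\infty((r_1,r_2))$ with $0\le\chi\le1$ and $\int\chi^2\ge|I|/2$. For any $\eps\in(0,1/8]$ and any $\delta>0$ there is a smooth solution $(u,p,f)$ of \eqref{euler} on $[0,\infty)\times M$, with $u(0)=u^{\eps\chi}(0)$, such that:

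(i) The force is supported in $B_R$, vanishes for $t\le1/\delta$, and satisfies
\begin{equation}\label{small}
\int_0^\infty\big(\|f(t)\|_{L^\infty}+\|\curl f(t)\|_{L^\infty}\big)\,dt\le\delta .
\end{equation}

(ii) There are times $t_n,T_n\to\infty$ and $g\in L^\infty(I)$, with $0\le g\le\eps$ and $\int_Ig\ge c_*\eps|I|$, such that
\begin{equation}\label{limits}
u(t_n)\to\overline u\qquad\text{and}\qquad u(T_n)\to u^g(0)\qquad\text{uniformly in }M.
\end{equation}

(iii) The vorticity $\omega^g$ of $u^g$ converges weakly to $\overline\omega$ as $t\to\pm\infty$, while for all $t$
\begin{equation}\label{excess}
\|\omega^g(t)\|_{L^2}^2-\|\overline\omega\|_{L^2}^2=2\pi\int_Ir^3\,\Omega'(r)^2\Big(\frac1{\sqrt{1-g(r)^2}}-1\Big)\,dr>0 .
\end{equation}
Thus neither the forward nor the backward orbit of $\omega^g(0)$ is precompact in $L^2$, and \eqref{conj} fails for $u$.
\end{theorem}

\begin{remark}
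(1) The parameters $\eps$ and $\delta$ are independent. Over the whole time axis, the vorticity of each fluid particle changes by at most $\delta$, while each of the infinitely many returns has size comparable to $\eps$. The force therefore does not supply the returning vorticity. Summability is the essential constraint.

(2) We are not able to remove the force, so Theorem \ref{main} does not disprove the conjecture for $f=0$. It shows that \eqref{conj} cannot follow from any argument that tolerates summable errors in the Yudovich norm. \v{S}ver\'ak's argument is of this kind, since it uses only the compactness and the invariance of $\mathcal L(u)$. The force is smooth, but we do not claim that its higher derivatives are small.

(3) The initial velocity is $O_k(\eps)$-close to $\overline u$ in every $C^k$, and its unforced evolution converges to $\overline u$. In the forced evolution the vortex never settles. Its core is centered at $0$ in the first limit in \eqref{limits}, and at $-\int g$ in the second.
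\end{remark}

\subsection{Main ideas}

\subsubsection{A harmless echo}
At time $T/2$ the perturbation has been wound into filaments of width about $1/T$. A smooth displacement of size $1/T$, which we call a \emph{kick}, costs almost nothing and changes their phase by a fixed amount. It can therefore produce a macroscopic response at time $T$. This is the classical echo \cite{GOM,YOD}.

A macroscopic echo would in general displace the remaining filaments by much more than their width, and fold them. We use the one angular mode for which this does not happen, the mode $k=1$, which only translates the material circles. The special role of this mode is well known in the linear theory \cite{SR,BCV}. The solutions \eqref{ug} are its elementary nonlinear counterpart, and we claim no novelty for them.

\subsubsection{Cancellation of the other echoes}
We describe the filaments by the thickness of material rings. In this variable the leading order dynamics is free transport, as in the kinetic form of the hydrostatic equations \cite{Za,Br}. A single kick creates echoes in infinitely many modes, and they are too large to be removed by a summable force. We cancel them by further kicks. The resulting nonlinear system appears to lose derivatives. We parametrize the trajectories by their two endpoints and expand in trees, as in Lagrange inversion, and find that there is no loss. The constants involve only the supremum and the first Fourier coefficient of the profile.

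\subsubsection{Reusing the vorticity}
Each return distorts the profile, and we have no uniform bounds on its derivatives. However, on each ring the distortion is a circle diffeomorphism that commutes with the half-turn. The profile thus keeps one sign on a half circle. Together with the conservation of its $L^2$ norm, this bounds the first Fourier coefficient from below on a fixed proportion of the rings. The construction can then be repeated with the same amplitude.

\subsection{Organization}
Section \ref{sec2} introduces the ring coordinates and states the iteration Proposition \ref{step}. Section \ref{sec3} deduces Theorem \ref{main} from it. Section \ref{sec4} solves the equations for the kicks, and Section \ref{sec5} proves Proposition \ref{step}.

\section{The main equations and the iteration proposition}\label{sec2}

All velocity fields below are divergence free and equal to $\overline u$ outside $B_{r_2}$. For such a field we write
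\[
S[u]:=\partial_t\omega+u\cdot\nabla\omega,\qquad \omega=\curl u .
\]

\subsection{The change of variables}
A \emph{profile} is a smooth real function $F(r,\theta,Y)$, $2\pi$-periodic in $\theta$ and $Y$ and supported in $r$ in a compact subset of $(r_1,r_2)$, such that
\[
|F|\le1/2,\qquad F(r,\theta+\pi,Y)=-F(r,\theta,Y).
\]
Thus $F=\sum F_{k,j}(r)e^{i(k\theta+jY)}$, with only odd $k$. We call $F$ \emph{simple} if it does not depend on $Y$, and then write $F_k:=F_{k,0}$.

Let $0<\tau_-<\tau_+$ be rational, or $\tau_+=\infty$. We call $F$ \emph{admissible on} $[\tau_-,\tau_+]$ if
\[
F_{k,j}\equiv0\qquad\text{whenever }|k|\ge3\text{ and }j/k\in[\tau_-,\tau_+].
\]
The remaining modes with $|k|\ge3$ then satisfy
\begin{equation}\label{denom}
|k-js|\gtrsim1\qquad\text{for }s\in[1/\tau_+,1/\tau_-].
\end{equation}
Indeed, $k-js$ is affine in $s$, it has no zero in this interval, and the endpoints are rational.

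Let $T>0$ and $t/T\in[\tau_-,\tau_+]$. We regard functions of $(r,\theta,Y)$ as functions of $(t,r,\varphi)$ by setting
\[
\theta=\varphi-t\Omega(r),\qquad Y=T\Omega(r),\qquad s=T/t .
\]
Let $G$ denote the part of $F$ with $k=\pm1$, and define
\begin{equation}\label{defA}
\gamma:=2\sum_j\overline{F_{1,j}(r)}\,e^{i(t-jT)\Omega(r)},\qquad
A:=\frac1t\sum_{|k|\ge3,\ j}\frac{rF_{k,j}(r)\,e^{i(k\theta+jY)}}{\Omega'(r)\,k\,(k-js)},
\end{equation}
where vanishing modes are omitted. With $\mathbf e:=e^{i\varphi}$, and the dot denoting the real scalar product, we have $G=\gamma\cdot\mathbf e$, $\partial_\varphi G=\gamma\cdot i\mathbf e$ and $\partial_t\gamma=i\Omega\gamma$. The ring with label $r\in[0,R)$ is parametrized by
\begin{equation}\label{defX}
X(t,r,\varphi):=c+\rho\,\mathbf e,\qquad c(t,r):=-\int_r^R\gamma(t,r')\,dr',\qquad \rho:=(r^2+2\partial_\varphi A)^{1/2}.
\end{equation}
Since $\partial_\varphi^2G=-G$, the Jacobian of $X$ is
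\begin{equation}\label{jac}
\mu=\rho\,(\partial_r\rho+G)-\partial_\varphi\rho\,\partial_\varphi G=r+\partial_\varphi m,\qquad m:=\partial_rA-\rho\,\partial_\varphi G .
\end{equation}
Let $D_0:=\partial_t+\Omega\partial_\varphi$. We define the \emph{laminate} $u_{F,T}$ by
\begin{equation}\label{defu}
u_{F,T}\circ X:=(D_0+v\partial_\varphi)X,\qquad v:=-\mu^{-1}D_0m .
\end{equation}
If $F$ is simple, nothing depends on $T$ and we write $u_F$.

\begin{proposition}\label{laminate}
Assume that $F$ is admissible on $[\tau_-,\tau_+]$. There is $t_0$ such that, for $t\ge t_0$ and $t/T\in[\tau_-,\tau_+]$, the field $u=u_{F,T}$ is smooth, divergence free and equal to $\overline u$ outside $B_{r_2}$. Moreover
\begin{equation}\label{lead}
\omega\circ X=2\Omega+\frac{r\Omega'}{1+F}+O(t^{-1}),\qquad u\circ X=\partial_tc+i\Omega r\mathbf e+O(t^{-1}),\qquad \rho=r+O(t^{-1}),
\end{equation}
\begin{equation}\label{bounds}
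|S[u]|\lesssim t^{-2},\qquad |u|+|\nabla u|\lesssim1,\qquad |\partial_tu|+|\partial_t\nabla u|+|\nabla^2u|\lesssim t .
\end{equation}
The time $t_0$ and the constants do not depend on $t$ or $T$. If $F$ is simple, the conclusions hold for all $t\ge t_0$. If $F=g(r)\cos\theta$, then $u_F=u^g$, $S[u_F]=0$ for all $t\in\R$, and \eqref{lead} holds without error terms.
\end{proposition}

\begin{proof}
For $r\le r_1$ the map $re^{i\varphi}\mapsto X$ is a translation, and for $r\ge r_2$ it is the identity. In both regions $\omega\circ X=2\Omega+r\Omega'$ and $S[u]=0$. We may therefore assume $r\in I$.

Let $\Sy^n$ be the class of functions $t^{-n}a(1/t,s,r,\theta,Y)$, where $a$ is smooth on the compact set $[0,1/t_0]\times[1/\tau_+,1/\tau_-]\times I\times\T^2$. Then
\[
\partial_\varphi:\Sy^n\to\Sy^n,\qquad \partial_r:\Sy^n\to\Sy^{n-1},\qquad D_0:\Sy^n\to\Sy^{n+1},
\]
and $D_0$ annihilates functions of $(r,\theta,Y)$. By \eqref{denom}, $A\in\Sy^1$, and hence $\rho-r\in\Sy^1$. Since $\partial_r(k\theta+jY)=-t\Omega'(k-js)$ and $-\partial_\varphi G=\partial_\theta^{-1}G$, we obtain
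\[
m-r\,\partial_\theta^{-1}F\in\Sy^1,\qquad \mu-r(1+F)\in\Sy^1,\qquad v\in\Sy^2 .
\]
For large $t_0$ we have $\mu\ge r/4$. Thus $re^{i\varphi}\mapsto X$ is a local diffeomorphism equal to the identity outside $B_{r_2}$, and so it is a diffeomorphism. By \eqref{jac} and \eqref{defu},
\[
\partial_t\mu+\partial_\varphi\big((\Omega+v)\mu\big)=0,
\]
which says that ${\rm div}\,u=0$.

Put $U:=u\circ X$. Then $U=\partial_tc+i\Omega\rho\,\mathbf e+w\mathbf e$, where $w=D_0\rho+v\partial_\varphi\rho+i\rho v\in\Sy^2$. Using $\partial_t\gamma=i\Omega\gamma$, we find
\[
\partial_rU-i\Omega\,\partial_rX-ir\Omega'\mathbf e\in\mathbf e\,\Sy^1,\qquad \partial_\varphi U-i\Omega\,\partial_\varphi X\in\mathbf e\,\Sy^2 .
\]
Also $\partial_rX,\partial_\varphi X\in\mathbf e\,\Sy^0$. Therefore
\[
\mu\,(\omega\circ X)=\partial_rU\cdot\partial_\varphi X-\partial_\varphi U\cdot\partial_rX\in 2\Omega\mu+r^2\Omega'+\Sy^1 .
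\]
This proves \eqref{lead}, with an error in $\Sy^1$ in the first formula. Since $D_0F=0$, it follows that
\[
S[u]\circ X=(D_0+v\partial_\varphi)(\omega\circ X)\in\Sy^2 .
\]
The components of $(\nabla u)\circ X$ in the frame $(\mathbf e,i\mathbf e)$ belong to $\Sy^0$, and $\partial_tc$, $\partial_t^2c$ are bounded. This gives the other bounds in \eqref{bounds}.

Finally, if $F=g\cos\theta$ then $\gamma=ge^{it\Omega}$ and $A=v=w=0$, so all the error terms vanish.
\end{proof}

\subsection{The iteration proposition}
A \emph{path} is a right-continuous, piecewise smooth family of velocity fields $u(t)$, with locally finitely many jumps. Each piece is smooth up to the endpoints of its time interval. The \emph{cost} of a path on a time interval is
\[
\int\|S[u](t)\|_{L^\infty}\,dt+\sum_{\text{jumps}}\|\omega(t)-\omega(t-)\|_{L^\infty}.
\]

\begin{proposition}\label{step}
Let $c_0:=2^{-13}$. There is an absolute constant $\kappa\in(0,1]$ such that the following holds. Assume that $\eps\in(0,1/8]$, that $F$ is a simple profile with $|F|\le2\eps$, and that $g$ is smooth, with
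\begin{equation}\label{hypg}
0\le g\le\kappa\eps,\qquad {\rm supp}\,g\subset\{r:\ |F_1(r)|>c_0\eps\}.
\end{equation}
Let $\eta>0$. For every sufficiently large $T$ there are a simple profile $F^+$, a time $T^+>T$, and a path $u$ on $[T/4,\infty)$ such that:

(i) $u=u_F$ for $t$ near $T/4$, $u=u_{F^+}$ for $t\ge T^+$, and the cost of $u$ is at most $\eta$.

(ii) $\|u(T)-u^g(0)\|_{L^\infty}\le\eta$.

(iii) For every $r$ there is an increasing diffeomorphism $\vartheta_r$ of $\R$, with $\vartheta_r(\theta+\pi)=\vartheta_r(\theta)+\pi$, such that $|F^+(r,\theta)-F(r,\vartheta_r(\theta))|\le\eta$. In addition,
\[
\Big|\int_{I\times\T}(F^+)^2\,drd\theta-\int_{I\times\T}F^2\,drd\theta\Big|\le\eta .
\]
\end{proposition}

The point of the proposition is that $\kappa$ depends neither on $\eta$ nor on the derivatives of $F$.

\section{Proof of the main theorem}\label{sec3}

We first record the properties of the limiting solutions.

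\begin{lemma}\label{explicit}
Let $g\in L^\infty(I)$ be real, with $|g|\le1/2$. Then $u^g$ is a Lipschitz solution of \eqref{euler} with $f=0$, the identity in \eqref{excess} holds, and $u^g(t)\to\overline u$ uniformly as $t\to\pm\infty$. If $|g_n|\le1/2$ and $g_n\to g$ weak-$*$, then $u^{g_n}\to u^g$ uniformly on bounded time intervals.
\end{lemma}

\begin{proof}
Since $|\partial_rc^g|\le1/2$, the maps $z\mapsto z+c^g(t,|z|)$ are uniformly bi-Lipschitz, and the fields $u^g$ are uniformly Lipschitz. Weak-$*$ convergence of $g_n$ gives pointwise convergence of the equicontinuous functions $c^{g_n}$ and $\partial_tc^{g_n}$. This proves the last claim.

For $g\in C_0^\infty((r_1,r_2))$, Proposition \ref{laminate} gives $S[u^g]=0$. The field $\partial_tu^g+u^g\cdot\nabla u^g-\overline u\cdot\nabla\overline u$ is then curl free and compactly supported in $B_R$, so it is a gradient. Hence $u^g$ is a solution. The general case follows by approximation.

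The computation of the vorticity in Proposition \ref{laminate} uses only first derivatives of $X$ and $U$, so it is valid almost everywhere for bounded $g$. It gives
\[
\omega^g\circ X=2\Omega+\frac{r\Omega'}{1+g\cos\theta},\qquad \mu=r(1+g\cos\theta).
\]
The identity in \eqref{excess} follows from $\int_\T(1+g\cos\theta)^{-1}d\theta=2\pi(1-g^2)^{-1/2}$. Finally, $\Omega'\ne0$ on $I$, so $c^g$ and $\partial_tc^g$ tend to zero as $t\to\pm\infty$ by the Riemann--Lebesgue lemma. The convergence is uniform in $r$ by equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} We construct a path by induction. Choose $\eta_n>0$, $n\ge0$, such that
\[
\eta:=\sum_n\eta_n\le\min\big(2^{-11}\eps,\ \pi\eps^2|I|/6\big).
\]
We start from $F^0:=\eps\chi(r)\cos\theta$. Its laminate $u^{\eps\chi}$ has zero cost on $[0,\infty)$.

Assume that $F^n$ has been obtained from $F^0$ by $n$ applications of Proposition \ref{step}, with parameters $\eta_0,\dots,\eta_{n-1}$. By part (iii), for every $r$ the function $F^n(r,\cdot)$ is within $\eta$ of
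\[
h(\theta)=\eps\chi(r)\cos\vartheta(\theta),
\]
where $\vartheta$ is increasing and $\vartheta(\theta+\pi)=\vartheta(\theta)+\pi$. In particular $|F^n|\le2\eps$. Moreover, $Q(r):=\int_\T(F^n)^2d\theta$ satisfies $Q\le8\pi\eps^2$ and $\int_IQ\ge\pi\eps^2|I|/3$. Hence
\begin{equation}\label{good}
\big|\{r:\ Q(r)\ge\pi\eps^2/6\}\big|\ge|I|/48 .
\end{equation}

Fix $r$ in this set. Then $\int h^2\ge\pi\eps^2/6-6\pi\eps\eta\ge\pi\eps^2/8$, and so $\int|h|\ge\pi\eps/8$. The function $h$ is nonnegative on a half circle, centered at some $\theta_0$, and nonpositive on the other half. The set where $|\cos(\theta-\theta_0)|\le1/32$ has measure at most $\pi/16$. Therefore
\[
\int_\T h\cos(\theta-\theta_0)\,d\theta=\int_\T|h|\,|\cos(\theta-\theta_0)|\,d\theta\ge\frac1{32}\Big(\frac{\pi\eps}8-\frac{\pi\eps}{16}\Big)=2\pi\cdot2^{-10}\eps .
\]
It follows that $|F^n_1(r)|\ge2^{-10}\eps-\eta\ge2^{-11}\eps$.

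Fix a smooth $\beta:\R\to[0,1]$, equal to $0$ on $(-\infty,2^{-12}]$ and to $1$ on $[2^{-11},\infty)$. Set
\[
g_n:=\kappa\eps\,\beta(|F_1^n|/\eps).
\]
Then \eqref{hypg} holds, and $\int g_n\ge\kappa\eps|I|/48$ by \eqref{good}. We apply Proposition \ref{step} to $F^n,g_n,\eta_n$ with a large time $T_n$, and obtain $F^{n+1}$ and $T_n^+$. We require $T_0\ge4/\delta$, $T_n/4>T_{n-1}^+$ for $n\ge1$, and
\[
\|u_{F^n}(t_n)-\overline u\|_{L^\infty}\le\eta_n,\qquad t_n:=T_n/4 .
\]
The last condition holds for large $T_n$, by \eqref{lead} and the Riemann--Lebesgue lemma.

We use $u^{\eps\chi}$ on $[0,T_0/4]$ and the $n$-th path on $[T_n/4,T_{n+1}/4]$. The result is a path on $[0,\infty)$ with cost at most $\eta$, and
\begin{equation}\label{values}
\|u(t_n)-\overline u\|_{L^\infty}\le\eta_n,\qquad \|u(T_n)-u^{g_n}(0)\|_{L^\infty}\le\eta_n .
\end{equation}

{\bf Step 2.} We remove the jumps and define the force. Let $t_*$ be a jump time, and let $u^-$, $u^+$ be the two adjacent pieces. Extend $u^+$ smoothly to $t<t_*$, by extending in time the stream function of $u^+-\overline u$. On $[t_*-\ell,t_*]$ use the field $(1-b)u^-+bu^+$, where $b(t)$ increases smoothly from $0$ to $1$ and is constant near the endpoints. Its residual is $b'(\omega^+-\omega^-)+O(1)$. As $\ell\to0$, its cost tends to the size of the jump.

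We thus obtain a smooth field $u$ with $\int_0^\infty\|S[u]\|_{L^\infty}dt\le2\eta$, without changing $u(t_n)$, $u(T_n)$, or $u$ on $[0,1/\delta]$.

The field $f_0:=\partial_tu+u\cdot\nabla u-\overline u\cdot\nabla\overline u$ is supported in $\overline{B_{r_2}}$, and $\curl f_0=S[u]$. In particular $S[u]$ has mean zero. Bogovskii's operator is a linear right inverse of the divergence on mean zero functions in $B_R$. It preserves $C_0^\infty(B_R)$ and is bounded from $L^4$ to $W^{1,4}$ \cite[Section III.3]{Ga}. After a rotation by $\pi/2$ it gives a smooth $f$, compactly supported in $B_R$, with
\[
\curl f=S[u],\qquad \|f\|_{L^\infty}\lesssim_R\|S[u]\|_{L^\infty}.
\]
Since $f-f_0$ and $\overline u\cdot\nabla\overline u$ are gradients, $u$ solves \eqref{euler}. Part (i) follows if $\eta$ is small enough.

{\bf Step 3.} Along a subsequence, $g_n\to g$ weak-$*$, where $0\le g\le\eps$ and $\int g\ge c_*\eps|I|$ with $c_*:=\kappa/48$. Part (ii) follows from \eqref{values} and Lemma \ref{explicit}. The lemma also gives \eqref{excess} and the weak convergence of $\omega^g(t)$ to $\overline\omega$. By \eqref{excess}, this convergence is not strong along any sequence $t\to\pm\infty$. This proves (iii).
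\end{proof}

\section{Cancellation of the unwanted echoes}\label{sec4}

In this section $r$ is a parameter, which we omit. For an integer $J\ge2$ let
\begin{align*}
\mathcal K_J&:=\{(k,j)\in\Z^2:\ kj>0,\ k\text{ even},\ |k|\le2|j|,\ |j|\le J\},\\
\mathcal E_J&:=\{(k,j)\in\Z^2:\ kj>0,\ k\text{ odd},\ |k|\le2|j|,\ |j|\le J\}.
\end{align*}
For $\nu=(k,j)$ we write $\tau_\nu:=j/k$. All sequences below satisfy $b_{-\nu}=\overline{b_\nu}$. They are measured in the norm
\[
\|b\|:=\sum|b_{k,j}|\,e^{\lambda|k|+|j|},
\]
where $\lambda\ge2$ is an absolute constant, fixed so that
\begin{equation}\label{lambda}
2\sum_{m\ge3}me^{-\lambda m}\le c_0e^{-\lambda}/2 .
\end{equation}

A sequence $b$ on $\mathcal K_J$ defines kicks $K_\sigma$ at the finitely many times $\sigma=\tau_\nu\in[1/2,J/2]$:
\begin{equation}\label{kick}
E_\sigma(x):=\frac1\sigma\sum_{\tau_\nu=\sigma}b_\nu e^{ikx},\qquad
K_\sigma(\theta,Y):=\big(\theta-\sigma E_\sigma(\theta+\sigma Y),\ Y+E_\sigma(\theta+\sigma Y)\big).
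\end{equation}
Each $K_\sigma$ is an area preserving diffeomorphism of $\T^2$. It preserves $\theta+\sigma Y$ and commutes with $\theta\mapsto\theta+\pi$.

Let $\Phi_\tau$ be the composition of the kicks with $\sigma<\tau$, applied in increasing order of $\sigma$. Given $F=F(\theta)$, we define for $kj>0$ the \emph{echo amplitude}
\[
\mathcal A_{k,j}(b):=\text{the $(k,j)$ Fourier coefficient of }F\circ\Phi_{j/k}^{-1}.
\]
A kick at the time $j/k$ itself does not change this coefficient, because it preserves $k\theta+jY$.

\begin{lemma}\label{echo}
There is an absolute constant $\kappa\in(0,1]$ with the following property. Let $F$ be smooth and real, with $F(\theta+\pi)=-F(\theta)$, $|F|\le2\eps$ and $|F_1|>c_0\eps$. Let $0\le g\le\kappa\eps$ and $J\ge2$. Then there is a sequence $b$ on $\mathcal K_J$ such that
\begin{equation}\label{solved}
\mathcal A_{1,1}(b)=g/2,\qquad \mathcal A_\nu(b)=0\ \text{ for }\nu\in\mathcal E_J\setminus\{\pm(1,1)\},\qquad \|b\|\le\tfrac18,\qquad\|\mathcal A(b)\|\le2\eps .
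\end{equation}
The sequence $b$ depends smoothly on any parameter on which $F$ and $g$ depend smoothly, and $b=0$ if $g=0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We parametrize the trajectories by their endpoints. If $(\theta(\sigma),Y(\sigma))$ is an orbit of the kicks, then $x(\sigma):=\theta(\sigma)+\sigma Y(\sigma)$ is continuous and piecewise affine. Its slope is $Y(\sigma)$, which jumps by $E_\sigma(x(\sigma))$ at each kick. Conversely, every function $x$ with these jumps of slope comes from an orbit, and the initial angle of that orbit is $x(0)$.

Fix $\tau>0$, and use only the indices $\nu\in\mathcal K_J$ with $\tau_\nu<\tau$. Put $s_\nu:=1-\tau_\nu/\tau\in(0,1)$. We look for a trajectory with $x(0)=\theta$ and $x(\tau)=\theta+\tau Y$. With $z_\nu:=b_\nu e^{ikx(\tau_\nu)}$, the condition is
\[
x(\sigma)=\theta+\sigma Y-\sum_{\nu'}\min(\sigma,\tau_{\nu'})\Big(1-\frac{\max(\sigma,\tau_{\nu'})}\tau\Big)\frac{z_{\nu'}}{\tau_{\nu'}} .
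\]
Setting $\sigma=\tau_\nu$, we see that it is enough to solve
\begin{equation}\label{fixed}
z_\nu=b_\nu e^{i(k\theta+jY)}\exp\Big(-iks_\nu\sum_{\nu'}\Gamma_{\nu\nu'}z_{\nu'}\Big).
\end{equation}
Here $\Gamma_{\nu\nu'}=1$ if $\tau_{\nu'}\le\tau_\nu$, and $\Gamma_{\nu\nu'}=\tau_\nu s_{\nu'}/(\tau_{\nu'}s_\nu)\in(0,1)$ otherwise.

We expand the exponential and iterate. This expresses $z_\nu$ as a sum over planar rooted trees whose vertices $a$ carry labels $\nu_a=(k_a,j_a)$, the root having label $\nu$. Write $s_a=s_{\nu_a}$, and let $p_a$ be the number of children of $a$. The term of a tree is
\begin{equation}\label{tree}
\prod_ab_{\nu_a}e^{i(k_a\theta+j_aY)}\frac{(-ik_as_a)^{p_a}}{p_a!}\ \prod_{a'\text{ child of }a}\Gamma_{\nu_a\nu_{a'}} .
\end{equation}
Its modulus is at most $e^D\prod_a|b_{\nu_a}|$, where
\[
D:=\sum_a|k_a|s_a\ \le\ P:=\sum_a|k_a| .
\]
There are at most $4^N$ planar rooted trees with $N$ vertices. Hence, for $\|b\|\le1/8$, the series converges absolutely in $C^1(\T^2)$ and solves \eqref{fixed}. Also $z_{-\nu}=\overline{z_\nu}$, so the trajectory is real.

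Let $Z:=\sum_\nu z_\nu$. The slope of the trajectory just before the time $\tau$ is $Y+Z/\tau$. Thus the orbit arrives at the point
\[
\Lambda(\theta,Y):=(\theta-Z,\ Y+Z/\tau),
\]
and $F\circ\Phi_\tau^{-1}\circ\Lambda=F(\theta)$. The map $\Lambda$ of $\T^2$ has degree one, preserves $\theta+\tau Y$, and has Jacobian $1-\partial_\theta Z+\tau^{-1}\partial_YZ$. For $\tau=j/k$, the change of variables formula for maps of degree one gives
\begin{equation}\label{formula}
\mathcal A_{k,j}(b)=\sum_{n}i(k-n)\,F_{k-n}\,Z_{n,j},
\end{equation}
where $Z_{n,j}$ are the Fourier coefficients of $Z$ for this value of $\tau$.

{\bf Step 2.} Write $\mathcal A=\sum_{N\ge1}\mathcal A^{(N)}$, according to the number of vertices. We claim that the $N$-linear map $\mathcal A^{(N)}$ has norm at most $2\eps\,4^N$.

A labelled tree contributes to \eqref{formula} only if $j=\sum j_a$ and $n=\sum k_a$. In that case $k=j/\tau=\sum k_a(1-s_a)$. Therefore
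\[
|k-n|\le D\le d,\qquad d:=P-|k| .
\]
The contribution of the tree to $|\mathcal A_{k,j}|e^{\lambda|k|+|j|}$ is then at most
\[
2\eps\,d\,e^{d}e^{\lambda(P-d)+|j|}\prod_a|b_{\nu_a}|\le2\eps\,d\,e^{-d}\prod_a|b_{\nu_a}|e^{\lambda|k_a|+|j_a|}.
\]
The labelled tree determines $j$ and the sign of $k$. The integer $d\ge0$ then determines $k$. Since $\sum_{d\ge0}de^{-d}<1$, the claim follows by summing over $d$, over the labels, and over the trees.

In particular, $\|\mathcal A(b)\|\le2\eps$ for $\|b\|\le1/8$. Moreover, for $\beta_0\le1/8$, the Lipschitz constant of $\mathcal A-\mathcal A^{(1)}$ on the ball $\|b\|\le\beta_0$ is at most
\[
2\eps\sum_{N\ge2}N4^N\beta_0^{N-1}\le192\,\eps\beta_0 .
\]

{\bf Step 3.} By \eqref{formula}, for $k,j>0$ we have
\[
\mathcal A^{(1)}_{k,j}(b)=-i\sum_{m\ge1\text{ odd}}mF_{-m}\,b_{k+m,j}.
\]
The shift $(k,j)\mapsto(k+{\rm sgn}\,k,j)$ is a bijection from $\mathcal E_J$ to $\mathcal K_J$. The term $m=1$ has norm $|F_1|e^{-\lambda}\|b\|$, and the other terms are controlled by \eqref{lambda}. Hence $\mathcal A^{(1)}$ is an isomorphism from sequences on $\mathcal K_J$ to sequences on $\mathcal E_J$. Its inverse has norm at most $C_0/\eps$, where $C_0:=2e^\lambda/c_0$.

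The prescribed values in \eqref{solved} have norm $ge^{\lambda+1}$. Choose $\beta_0\le1/8$ with $192\,C_0\beta_0\le1/2$, and then $\kappa\le1$ with $C_0\kappa e^{\lambda+1}\le\beta_0/4$. The contraction principle gives a unique solution of the equations on $\mathcal E_J$ in the ball $\|b\|\le\beta_0$, and this solution lies in the interior. These are finitely many smooth equations with invertible differential, so the implicit function theorem gives the smooth dependence.
\end{proof}

We also need two bounds on the distortion caused by the kicks.

\begin{lemma}\label{distort}
Assume $\|b\|\le1/8$, and let $\vartheta(\theta,Y)$ be the first component of $\Phi_\tau^{-1}(\theta,Y)$. Then
\[
\partial_\theta\vartheta\ge6/7,\qquad |(\partial_Y-\tau\partial_\theta)\vartheta|\le2\tau .
\]
\end{lemma}

\begin{proof}
We have $\vartheta=x(0)$, where
\[
x(\sigma)=\theta+\sigma Y+\sum_{\sigma<\sigma'<\tau}(\sigma'-\sigma)E_{\sigma'}(x(\sigma')),\qquad 0\le\sigma\le\tau .
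\]
Let $y$ be a directional derivative of $x$ in $(\theta,Y)$, and let $y_0$ be the same derivative of $\theta+\sigma Y$. Since $\sum_{\sigma'}\sigma'\|E'_{\sigma'}\|_{L^\infty}\le\|b\|\le1/8$, we get $\sup|y-y_0|\le\frac18\sup|y|\le\frac17\sup|y_0|$. The two claims correspond to $y_0=1$ and $y_0=\sigma-\tau$.
\end{proof}

\section{Proof of the iteration proposition}\label{sec5}

\subsection{The vorticity in physical space}
Fix a rational $\tau>0$ with denominator $q$. For any profile $F$ let
\[
\widetilde F(r,\varphi,Y):=F(r,\varphi-\tau Y,Y).
\]
This function is $2\pi q$-periodic in $Y$, and we denote its mean in $Y$ by $\langle F\rangle(r,\varphi)$. We define $W_F$ by
\begin{equation}\label{defW}
W_F\big(r,\varphi,Y+\zeta(r,\varphi,Y)\big):=\widetilde F(r,\varphi,Y),\qquad \zeta:=\frac{\partial_Y^{-1}(\widetilde F-\langle F\rangle)}{1+\langle F\rangle},
\end{equation}
where $\partial_Y^{-1}$ is the primitive with mean zero. This is well defined, because $1+\partial_Y\zeta=(1+\widetilde F)/(1+\langle F\rangle)\in[1/3,3]$.

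For two profiles $F,F^*$, the corresponding functions $\zeta$ differ by at most $Cq\|F-F^*\|_{L^\infty}$. Therefore, with an absolute constant $C$,
\begin{equation}\label{Wlip}
\|W_F-W_{F^*}\|_{L^\infty}\le Cq\big(1+\|\partial_Y\widetilde F\|_{L^\infty}\big)\|F-F^*\|_{L^\infty}.
\end{equation}
A kick \eqref{kick} at the time $\tau$, with $E=E_\tau(r,\varphi)$, replaces $\widetilde F(r,\varphi,Y)$ by $\widetilde F(r,\varphi,Y-E)$. Hence
\begin{equation}\label{Wkick}
\langle F\circ K_\tau^{-1}\rangle=\langle F\rangle,\qquad W_{F\circ K_\tau^{-1}}(r,\varphi,Y)=W_F(r,\varphi,Y-E).
\end{equation}

Assume now that $F$ is admissible on an interval that contains $\tau$. Then $\langle F\rangle=\gamma_0\cdot\mathbf e$, where $\gamma_0:=2\overline{F_{1,\tau}}$ if $\tau$ is an integer, and $\gamma_0:=0$ otherwise. The large scale position of the rings is described by the map
\[
\Psi(r,\varphi):=-\int_r^R\gamma_0(r')\,dr'+re^{i\varphi}.
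\]
It does not depend on $T$, and its Jacobian is $r(1+\langle F\rangle)\ge r/2$.

\begin{lemma}\label{physical}
The vorticity of $u_{F,T}$ satisfies, uniformly in $r<R$ and $\varphi$,
\begin{equation}\label{phys}
\omega\big(\tau T,\Psi(r,\varphi)\big)=2\Omega(r)+\frac{r\Omega'(r)}{1+W_F(r,\varphi,T\Omega(r))}+O(T^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\tau T$. In the formula \eqref{defX} for $c$, we integrate by parts twice the terms of $\gamma$ with $j\ne\tau$. We also use $\rho-r=r^{-1}\partial_\varphi A+O(T^{-2})$ and \eqref{defA}. This gives $X-\Psi=O(T^{-1})$ everywhere, and for $r\in I$
\[
(X-\Psi)\cdot\mathbf e=\frac{\partial_Y^{-1}(\widetilde F-\langle F\rangle)(r,\varphi,T\Omega(r))}{T\Omega'(r)}+O(T^{-2}).
\]
Now $\partial_r\Psi\cdot\mathbf e=1+\langle F\rangle$ and $\partial_\varphi\Psi\cdot\mathbf e=0$. So $X(t,r,\varphi)=\Psi(r^*,\varphi^*)$, where $r^*-r$ and $\varphi^*-\varphi$ are $O(T^{-1})$, and
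\[
T\Omega(r^*)=T\Omega(r)+\zeta(r,\varphi,T\Omega(r))+O(T^{-1}).
\]
The claim at these points follows from \eqref{lead} and \eqref{defW}. For $r\notin I$ it follows from $X-\Psi=O(T^{-1})$, since $W_F$ vanishes nearby and $\overline\omega$ is Lipschitz.
\end{proof}

\subsection{The cost of a kick}

\begin{lemma}\label{cheap}
Assume that $F$ is admissible on $[\tau_-,\tau]$. Let $E(r,\varphi)$ be smooth, real, compactly supported in $r\in(r_1,r_2)$, and $\pi$-periodic with mean zero in $\varphi$. For large $T$ one can modify $u_{F,T}$ smoothly on $[\tau T-T^{-1/2},\tau T]$, at an additional cost $O(T^{-1/2})$, so that \eqref{phys} holds with $W_F(r,\varphi,T\Omega(r)-E(r,\varphi))$ in place of $W_F(r,\varphi,T\Omega(r))$.
\end{lemma}

\begin{proof}
The function $(1+\langle F\rangle)E$ has mean zero in $\varphi$, because $E$ has only nonzero even modes and $\langle F\rangle$ has only odd modes. Let $H:=\partial_\varphi^{-1}[r(1+\langle F\rangle)E/\Omega']$, and let $\xi$ be the image under $\Psi$ of the vector field
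\[
\frac{(\partial_\varphi H)\,\partial_r-(\partial_rH)\,\partial_\varphi}{r(1+\langle F\rangle)} .
\]
Then $\xi$ is smooth, divergence free, supported in $B_{r_2}$, and independent of $T$. Denote its flow by $\Theta_\alpha$. In the coordinates $\Psi$, the map $\Theta_{1/T}$ changes $r$ and $\varphi$ by $O(T^{-1})$, and it changes $T\Omega(r)$ by $E+O(T^{-1})$.

Let $\alpha(t)$ increase from $0$ to $1/T$ on the given interval, be constant near its endpoints, and satisfy $|\alpha'|\lesssim T^{-1/2}$, $|\alpha''|\lesssim1$. With $u=u_{F,T}$, set
\[
u^*:=(\Theta_{\alpha(t)})_*u+\alpha'(t)\,\xi .
\]
This field is divergence free. Its vorticity satisfies
\begin{equation}\label{conjug}
\omega^*\circ\Theta_\alpha=\omega+\alpha\,\mathcal Q(\alpha,z,u,\nabla u)+\alpha'(\curl\xi)\circ\Theta_\alpha,
\end{equation}
where $\mathcal Q$ is smooth and independent of $T$.

The map $\Theta_{\alpha(t)}$ carries the trajectories of $u$ to those of $u^*$. So $S[u^*]\circ\Theta_\alpha$ is obtained by applying $\partial_t+u\cdot\nabla$ to the right-hand side of \eqref{conjug}. By \eqref{bounds} the result is $S[u]+O(1)$, on a time interval of length $T^{-1/2}$. At the time $\tau T$ we have $\omega^*=\omega\circ\Theta_{1/T}^{-1}+O(T^{-1})$, and the last claim follows from Lemma \ref{physical}.
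\end{proof}

\subsection{Proof of Proposition \ref{step}}
We first choose $J$ large, then $T$, and finally $T^+$. Constants denoted by $C_F$ depend on $F$ and $\Omega$, but not on $J$ or $T$.

{\bf Step 1.} We define the profiles. Where $|F_1(r)|>c_0\eps$, let $b(r)$ be given by Lemma \ref{echo} for $F(r,\cdot)$ and $g(r)$. Elsewhere set $b(r):=0$. By \eqref{hypg}, $b$ is smooth and compactly supported in $(r_1,r_2)$, and \eqref{solved} holds for every $r$.

Let $1/2=\tau_1<\dots<\tau_L$ be the distinct values of $\tau_\nu$, $\nu\in\mathcal K_J$. They include $1$, they are at most $J$, and their denominators are at most $2J$. Put $\tau_0:=1/4$, $\tau_{L+1}:=\infty$, and
\[
F^{(0)}:=F,\qquad F^{(l)}:=F^{(l-1)}\circ K_{\tau_l}^{-1},\qquad 1\le l\le L .
\]
Let $\mathcal R^{(l)}$ be the sum of the modes of $F^{(l)}$ with $|k|\ge3$ and $j/k\in[\tau_l,\tau_{l+1}]$. Then $\mathcal R^{(0)}=0$. For $l\ge1$ the coefficients of $\mathcal R^{(l)}$ are the echo amplitudes $\mathcal A_{k,j}(b)$. By \eqref{solved} they vanish for $|j|\le J$, and they are always bounded by $2\eps e^{-\lambda|k|-|j|}$. Each pair $(k,j)$ occurs for at most two values of $l$. Therefore
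\begin{equation}\label{rest}
\sum_{l=0}^L\|\mathcal R^{(l)}\|_{L^\infty}\le Ce^{-J}.
\end{equation}
For large $J$, the function $\widehat F^{(l)}:=F^{(l)}-\mathcal R^{(l)}$ is a profile, and it is admissible on $[\tau_l,\tau_{l+1}]$.

{\bf Step 2.} We define the path. On $[\tau_lT,\tau_{l+1}T)$ we use the laminate $u_{\widehat F^{(l)},T}$. Just before each time $\tau_lT$, $1\le l\le L$, we modify the current laminate by Lemma \ref{cheap}, with $E=E_{\tau_l}$. By \eqref{bounds}, the cost apart from the jumps is $O_{F,g,J}(T^{-1/2})$.

Consider the jump at $\tau_lT$, and use the notation of \eqref{defW} with $\tau=\tau_l$. The means $\langle\widehat F^{(l-1)}\rangle$ and $\langle\widehat F^{(l)}\rangle$ are the parts with $k=\pm1$ of $\langle F^{(l-1)}\rangle$ and $\langle F^{(l)}\rangle$. They are equal by \eqref{Wkick}, so the map $\Psi$ is the same on both sides. By Lemmas \ref{physical} and \ref{cheap}, the jump is at most
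\[
C_F\sup\big|W_{\widehat F^{(l-1)}}(r,\varphi,Y-E)-W_{\widehat F^{(l)}}(r,\varphi,Y)\big|+O_{F,g,J}(T^{-1}).
\]
Without the hats the difference vanishes, again by \eqref{Wkick}. Lemma \ref{distort} gives
\[
\|\partial_Y\widetilde F^{(l)}\|_{L^\infty}=\|\partial_Y\widetilde F^{(l-1)}\|_{L^\infty}\le2J\|\partial_\theta F\|_{L^\infty}.
\]
Using \eqref{Wlip} and \eqref{rest}, we conclude that the total cost on $[T/4,\infty)$ is at most
\[
C_FJ^2e^{-J}+O_{F,g,J}(T^{-1/2}).
\]
This is less than $\eta/2$ if $J$ and then $T$ are large enough.

At $\tau=1$ we have $\gamma_0=2\overline{\mathcal A_{1,1}}=g$. Integration by parts in the other terms of $\gamma$ gives
\[
c(T,r)=c^g(0,r)+O(T^{-1}),\qquad \partial_tc(T,r)=\partial_tc^g(0,r)+O(T^{-1}).
\]
Since $u^g(0)$ is Lipschitz, \eqref{lead} shows that $u(T)=u^g(0)+O_{F,g,J}(T^{-1})$. This proves (ii).

{\bf Step 3.} We return to a simple profile. Let
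\[
F^+(r,\theta):=\widehat F^{(L)}(r,\theta,T\Omega(r)).
\]
We have $F^{(L)}=F(r,\vartheta(r,\theta,Y))$, where $\vartheta$ is as in Lemma \ref{distort} with $\tau>\tau_L$. The map $\vartheta_r:=\vartheta(r,\cdot,T\Omega(r))$ has positive derivative and commutes with the shift by $\pi$. Together with \eqref{rest}, this gives the first claim in (iii) for large $J$.

As $T\to\infty$, the Riemann--Lebesgue lemma gives
\[
\int_{I\times\T}(F^+)^2\,drd\theta\ \longrightarrow\ \frac1{2\pi}\int_{I\times\T^2}(\widehat F^{(L)})^2\,drd\theta dY=\int_{I\times\T}F^2\,drd\theta+O(e^{-J}).
\]
The last equality uses \eqref{rest} and the fact that the kicks preserve area. This proves the second claim in (iii).

Finally, fix $T$ and compare $u_{\widehat F^{(L)},T}$ with $u_{F^+}$ as $t\to\infty$. The two laminates have the same function $\gamma$. By \eqref{defA}, their functions $\partial_\varphi A$ differ by $O(t^{-2})$, and so do their maps $X$. By \eqref{lead}, their functions $\omega\circ X$ differ by $O(t^{-1})$. Since $|\nabla\omega|\lesssim t$, the two vorticities differ by $O(t^{-1})$ in $L^\infty$.

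We switch to $u_{F^+}$ at a time $T^+$. The jump and the subsequent cost are both $O(1/T^+)$, so their sum is less than $\eta/2$ for large $T^+$. This proves (i), and completes the proof of Proposition \ref{step}.\qed

\end{document}
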